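\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}
\title[Enhanced dissipation with variable viscosity]{On sharp conditions for enhanced dissipation with variable viscosity}
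\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 2D Navier-Stokes equations with a stratified viscosity $\mu(y)$ near the shear flows of constant stress $\sigma$. Liao and Zillinger proved linear enhanced dissipation when $\mu$ is small, bounded below and very slowly varying. At high Reynolds number we replace slow variation by a spectral condition which is necessary and sufficient. It holds if $(\sqrt\mu)''\le\alpha^2\sqrt\mu$ with $\alpha<1$, and the threshold $1$ is optimal. For slowly varying $\mu$ we remove all restrictions on the size of $\mu$ and on the Reynolds number. In both cases the local dissipation rate is optimal and at least $\sqrt\sigma$, and we deduce nonlinear stability under perturbations of size $\sqrt\sigma$.
\end{abstract}
\maketitle

\section{Introduction}

This article deals with the incompressible Navier-Stokes equations
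\begin{align}\label{NS}
\p_t u+u\cdot\nabla u-\dv(\mu Su)+\nabla p=0,\qquad \dv u=0
\end{align}
on $\T\times\R$, where $\T=\R/2\pi\Z$, $Su=\nabla u+(\nabla u)^T$, and $\mu=\mu(y)>0$ is a prescribed function of height. A stratification of the viscosity can damp perturbations, but it can also create instabilities \cite{Craik,GS,Yih}. For each value $\sigma>0$ of the shear stress there is a stationary solution $u=(U(y),0)$ with
\begin{align*}
\mu U'=\sigma .
\end{align*}
Let $v=(-\p_y\psi,\p_x\psi)$ be a perturbation and $\omega=\Delta\psi$ its vorticity. The curl of $\dv(\mu Sv)$ is $\Delta(\mu\omega)-2\mu''\p_xv_2$, see \cite[Section 2]{LZ}. At frequency $k\in\Z\setminus\{0\}$ in $x$ the linearized equations with a force $F$ are therefore
\begin{align}\label{lin}
\p_t\omega+ikU\omega=\Delta_k(\mu\omega)+(ikU''+2k^2\mu'')\psi+F,\qquad \Delta_k\psi=\omega,
\end{align}
where $\Delta_k=\p_y^2-k^2$. Throughout we assume that $\mu\in W^{2,\infty}_{\rm loc}(\R)$ and
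\begin{align}\label{M}
b:=\frac{U''}{U'}=-\frac{\mu'}{\mu},\qquad \|b\|_{L^\infty}+\|b'\|_{L^\infty}\le M .
\end{align}

Liao and Zillinger \cite[Theorem 1.1]{LZ} constructed a Lyapunov functional for \eqref{lin} in $L^2(U'dy)$, which decays at the local rate $(\mu(U')^2)^{1/3}$. They assume that $U'\ge1$, that $\|b\|_{L^\infty}+\|U'b'\|_{L^\infty}<0.001$, that $\mu$ is bounded above and below with $(\sup\mu)^2<0.1\inf\mu$, and that the Fourier transform of $\mu'$ has a small tail. At the end of \cite[Section 3]{LZ} they suggest that a spectral condition should take the place of the smallness of $b$.

Such conditions are well understood for inviscid flows \cite{WZZ} and for constant viscosity \cite{CWZ,GNRS,Jia,LiZhao}. On $\T\times\R$, the results of \cite{Jia,LiZhao} concern bilipschitz shear flows for which $U''$ decays at infinity. Local dissipation rates are known for passive scalars \cite{GLM,He}. We are not aware of a result for \eqref{lin} without smallness, or of a nonlinear counterpart of \cite{LZ}.

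To state our results, we define the local dissipation rate
\begin{align}\label{rate}
\Lambda_k(y):=\max\bigl\{\mu k^2,\ (\mu(U')^2k^2)^{1/3}\bigr\}\ \ge\ \sqrt\sigma\,|k| .
\end{align}
The inequality is the geometric mean with exponents $\frac14$ and $\frac34$. For a weight $w(y)>0$ and $\|\cdot\|=\|\cdot\|_{L^2(dy)}$ we set
\begin{align*}
D_k(\omega)&:=\|w\Lambda_k^{1/2}\omega\|^2+\|w\sqrt\mu\,\p_y\omega\|^2+k^2\|w\sqrt{U'}\,v\|^2,\\
D_k^*(F)&:=\sup\Bigl\{\Bigl|\int w^2F\bar g\,dy\Bigr|^2:\ g\in C_c^\infty,\ D_k(g)\le1\Bigr\}.
\end{align*}
The first term of $D_k$ measures enhanced dissipation and the last one inviscid damping. Our spectral condition concerns the Rayleigh operator
\begin{align*}
\cR_{k,c}:=-\p_y^2+k^2+\frac{U''}{U-c}.
\end{align*}
It asks that for some $\kappa>0$
\begin{align}\label{R}\tag{R}
\kappa\|\phi\|_{H^1}\le\|\cR_{k,c}\phi\|_{H^{-1}}\quad\text{for all }k\in\N,\ \Im c>0,\ \phi\in H^1(\R),
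\end{align}
where $\|\phi\|_{H^1}^2=\|\phi'\|^2+k^2\|\phi\|^2$. It is unchanged if $\mu$ or $\sigma$ is multiplied by a constant.

\begin{thm}\label{thm:main}
Let $\mu$ satisfy \eqref{M}, let $\sigma>0$, and let $w>0$ be locally Lipschitz with $|\p_y\ln(w/\sqrt\mu)|\le\theta<1$. Suppose that one of the following holds.
\begin{enumerate}
\item[(A)] $M\le\frac1{10}$ and $\theta\le\frac1{10}$.
\item[(B)] Condition \eqref{R} holds and $\min\{\mu/U',\,|b|+|b'|\}\le\eps_0$ almost everywhere, where $\eps_0>0$ depends only on $M,\kappa,\theta$.
\end{enumerate}
Then for all $k\ne0$, $w\omega_0\in L^2$ and $F$ with $D_k^*(F)\in L^1_{\rm loc}([0,\infty))$, equation \eqref{lin} has a unique solution with $\omega(0)=\omega_0$ and $D_k(\omega)\in L^1_{\rm loc}([0,\infty))$. For all $T>0$,
\begin{align}\label{main}
\sup_{t\le T}\|w\omega(t)\|^2+\int_0^TD_k(\omega)\,dt\le C\|w\omega_0\|^2+C\int_0^TD_k^*(F)\,dt .
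\end{align}
Furthermore, there is a time-independent operator $A$ such that, for $F=0$,
\begin{align}\label{lyap}
\|w\omega\|\le\|wA\omega\|\le C\|w\omega\|,\qquad \frac d{dt}\|wA\omega\|^2\le-D_k(\omega).
\end{align}
The constant $C$ is absolute in case (A) and depends only on $M,\kappa,\theta$ in case (B). For smoother $\mu$, stability extends to $H^N$ (see Proposition \ref{prop:HN}).
\end{thm}

The next theorem shows that \eqref{R} is the right condition and how to check it. A \emph{Rayleigh mode} is a solution $\phi\in H^1\setminus\{0\}$ of $\cR_{k,c}\phi=0$ with $k\in\N$ and either $\Im c>0$, or $c=U(y_c)$ and $U''(y_c)=0$.

\begin{thm}\label{thm:sharp}
In (i)--(iii) let $m>0$ be a fixed profile satisfying \eqref{M}, and let $\mu=\nu m$, $U'=1/m$ and $w=\sqrt\mu$.
\begin{enumerate}
\item[(i)] Suppose that $m$ is bounded or, more generally, that $|b|+|b'|\to0$ as $m\to\infty$. Then \eqref{main} holds with a constant independent of $k$, $T$ and small $\nu$ if and only if \eqref{R} holds.
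\item[(ii)] If $b(y)\to0$ as $|y|\to\infty$, then \eqref{R} holds if and only if there is no Rayleigh mode. If $m$ is also bounded above and below, a Rayleigh mode rules out a $\nu$-uniform bound \eqref{main} even for $F=0$.
\item[(iii)] Condition \eqref{R} holds, with $\kappa=\kappa(M,\alpha)$, if
\begin{align}\label{schwarz}
(\sqrt m)''\le\alpha^2\sqrt m
\end{align}
for some $\alpha\in(0,1)$. For every $\alpha>1$ there is a smooth profile, constant outside a compact set, which satisfies \eqref{schwarz} and has a Rayleigh mode.
\item[(iv)] There are smooth, strictly decreasing $\mu$, with $\sup\mu/\inf\mu$ arbitrarily close to $1$ and $\sup(\mu/U')$ arbitrarily small, such that \eqref{R} holds but \eqref{lin} has an exponentially growing solution with $F=0$.
\end{enumerate}
\end{thm}

Since \eqref{main} allows for a force, it also controls the nonlinear problem.

\begin{thm}\label{thm:nonlinear}
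Let $\mu$ be bounded and let the assumptions of Theorem \ref{thm:main} hold for a weight with $K^{-1}\le w\le K$. There are $\eps_1,c_0,C>0$, depending only on $K$ and the constants in Theorem \ref{thm:main}, with the following property. If $v_0$ is divergence-free, $v_{0,2}$ has zero $x$-average, and
\begin{align*}
E_0:=\|v_0\|_{L^2}+\|\ln(e+|\p_x|)\omega_0\|_{L^2}\le\eps_1\sqrt\sigma,
\end{align*}
then \eqref{NS} has a global solution $u=(U,0)+v$ with $v(0)=v_0$ and
\begin{gather*}
\|v(t)\|_{L^2}+\|\ln(e+|\p_x|)\omega(t)\|_{L^2}+\|\sqrt{U'}\p_xv\|_{L^2_{t,x,y}}\le CE_0,\\
\|\omega_{\ne}(t)\|_{L^2}\le Ce^{-c_0\Lambda_*t}E_0,\qquad \Lambda_*:=\inf\Lambda_1\ge\sqrt\sigma .
\end{gather*}
Here $\omega_{\ne}$ is $\omega$ minus its $x$-average.
\end{thm}

Some remarks on these theorems are in order.
\begin{itemize}
\item The assumptions of \cite{LZ} imply (A) for their weight $w=\sqrt{U'}$. Case (A) raises the threshold $0.001$ to $0.1$ and drops their other assumptions. It covers every Reynolds number, and $\mu=e^{y/10}$ is admissible. Unlike \cite{LZ}, we do not compute the constant $C$.
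\item In case (B), $U'/\mu$ is the local Reynolds number. Wherever it is large, $b$ need not be small. Again $\mu$ may be unbounded above and below. By Theorem \ref{thm:sharp}(iv), the requirement involving $\eps_0$ cannot be omitted, nor can $\eps_0$ be an absolute constant.
\item The rate $\Lambda_k$ is optimal at every point and every frequency, up to a constant factor (Proposition \ref{prop:rate}).
\item Condition \eqref{schwarz} says that the Schwarzian derivative of $U$ is at least $-2\alpha^2$. The extremal case is $m=\cosh^2y$, $U=\tanh y$. Other criteria for Rayleigh stability can be found in \cite{BM,HMH}.
\item In Theorem \ref{thm:nonlinear} we may take $w=1$ in case (A), and in case (B) if $\|b\|_{L^\infty}<2$, which follows from \eqref{schwarz} with $\alpha<1$. If $\mu$ is bounded above and below, $w=\sqrt{\mu/\mu(0)}$ is also admissible. For $\mu=\nu$ and $U=y$ we recover the threshold $\nu^{1/2}$ of \cite{MZ}, whose exponent is optimal in this class of data \cite{LMZ}.
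\item We do not know the best constant in (A). In particular, we leave open whether \eqref{schwarz} with $\alpha<1$ gives stability at \emph{every} Reynolds number.
\end{itemize}

By \eqref{lyap}, $\|w\omega(t)\|\le Ce^{-c_0t\inf\Lambda_k}\|w\omega_0\|$. In \cite{LZ} faster local decay is obtained as long as the solution is assumed to stay localized. It is also explained there why a weight $e^{c_0t\Lambda_k(y)}$ should be too strong. The following substitute needs no assumption on the solution.

\begin{cor}\label{cor}
Let (A) or (B) hold, let $|\p_y\ln(w/\sqrt\mu)|\le\theta-\eta$ for some $\eta>0$, and let $F=0$. Then, with constants that also depend on $\eta$,
\begin{align*}
\|e^{c_0\varphi(t,\cdot)}w\omega(t)\|\le C\|w\omega_0\|,\qquad \varphi(t,y):=\inf_{y'}\bigl(t\Lambda_k(y')+|y-y'|\bigr).
\end{align*}
\end{cor}

\begin{proof}
Fix $T>0$ and $y_0$, and put $\varphi_0=\varphi(T,y_0)$ and $\lambda=\varphi_0/(2T)$. Then $\Lambda_k(y)\ge\lambda$ for $|y-y_0|\le\varphi_0/2$. Let $E(t)$ be the functional in \eqref{lyap} for the weight $e^{-\eta|y-y_0|}w$. We obtain
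\begin{align*}
E'\le-\frac\lambda CE+\lambda e^{-\eta\varphi_0/2}\|e^{-\eta|y-y_0|/2}w\omega(t)\|^2 .
\end{align*}
By \eqref{main}, the last norm is bounded by a multiple of its initial value. Hence $E(T)\le Ce^{-2c_0\varphi_0}\|e^{-\eta|y-y_0|/2}w\omega_0\|^2$. We multiply by $e^{2c_0\varphi_0}$, integrate in $y_0$, and use that $\varphi(T,\cdot)$ is $1$-Lipschitz.
\end{proof}

The article is organized as follows.
\begin{itemize}
\item Section \ref{sec:notation} fixes the function spaces and collects basic facts on $\cR_{k,c}$.
\item Section \ref{sec:model} treats the equation without its non-local terms, for arbitrary $M$, and then slowly varying viscosity.
\item Section \ref{sec:nonlocal} compares the viscous and inviscid non-local terms and proves Theorem \ref{thm:main}.
\item Section \ref{sec:sharp} proves Theorem \ref{thm:sharp} and the optimality of $\Lambda_k$.
\item Section \ref{sec:HN} contains the $H^N$ estimates and the proof of Theorem \ref{thm:nonlinear}.
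\end{itemize}

\section{Function Spaces and Notation}\label{sec:notation}

By complex conjugation we may assume $k\ge1$. We write $\langle f,g\rangle=\int f\bar g\,dy$, also for dual pairings. For $N\ge1$ let $\|g\|_{1,N}^2=\|g'\|^2+N^2\|g\|^2$, and let $\|\cdot\|_{-1,N}$ be the dual norm. The spaces $H^{\pm1}$ carry the norms $\|\cdot\|_{\pm1}:=\|\cdot\|_{\pm1,k}$. Implicit constants depend only on $M$, $\theta$ and, where \eqref{R} is assumed, on $\kappa$.

By \eqref{M}, the functions $\mu$, $U'$, $w$ and $\Lambda_k$ change by bounded factors on unit intervals. As $U$ is increasing, it follows that
\begin{align}\label{geom}
\begin{split}
|U(y)-U(y')|&\gtrsim\max\{U'(y),U'(y')\}\min\{1,|y-y'|\},\\
|U(y)-r|&\gtrsim U'(y)\quad\text{for }r\in\R\setminus U(\R).
\end{split}
\end{align}

\begin{lem}[Weighted Laplacian]\label{lem:laplace}
Let $\rho>0$ be a weight with $\beta:=\rho'/\rho$ and $\|\beta\|_{L^\infty}\le sk$, $s<1$. Then $\Delta_\rho:=\rho\Delta_k\rho^{-1}$ is an isomorphism $H^1\to H^{-1}$, and
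\begin{gather*}
\Re\langle-\Delta_\rho f,f\rangle\ge(1-s^2)\|f\|_1^2,\\
(1-s^2)\|f\|_1\le\|\Delta_\rho f\|_{-1}\le(1+s)\|f\|_1 .
\end{gather*}
The solution $\psi=\rho^{-1}\Delta_\rho^{-1}(\rho\omega)$ of $\Delta_k\psi=\omega$ is the same for all such weights with $\rho\omega\in H^{-1}$.
\end{lem}

\begin{proof}
The first claims follow from the Lax-Milgram lemma and
\begin{align}\label{form}
\langle-\Delta_\rho f,g\rangle=\int f'\bar g'+(k^2-\beta^2)f\bar g+\beta(f'\bar g-f\bar g')\,dy .
\end{align}
Two solutions $\psi$ differ by a combination of $e^{\pm ky}$ and grow at an exponential rate less than $k$, so they agree.
\end{proof}

From now on $\rho:=w/\sqrt\mu$. Lemma \ref{lem:laplace} specifies the stream function in \eqref{lin} and in $D_k$, and $D_k(\omega)=\infty$ if $\rho\omega\notin H^{-1}$. Our unknown is $f:=\rho\mu\omega$. It solves
\begin{align}\label{eqf}
\mu^{-1}\p_tf+\cA f=Vf+G,\qquad G:=\rho F,
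\end{align}
where
\begin{align*}
\cA:=ik\mu^{-1}U-\Delta_\rho,\qquad Vf:=(ikU''+2k^2\mu'')\phi,\qquad \phi:=\Delta_\rho^{-1}(f/\mu)=\rho\psi .
\end{align*}
We also write $\cA_c:=\cA-ikc\mu^{-1}$. With $n:=\sqrt{\Lambda_k/\mu}=\max\{k,(k\sigma/\mu^2)^{1/3}\}$, define the Hilbert norms
\begin{align*}
\|f\|_H^2&:=\|\mu^{-1/2}f\|^2,&\|f\|_X^2&:=\|f'\|^2+\|nf\|^2,\\
\|f\|_Y^2&:=k^2\sigma\|f/\mu\|_{-1}^2,&\|f\|_Z^2&:=\|f\|_X^2+\|f\|_Y^2 .
\end{align*}
The space $Z=X\cap Y$ embeds into $H$ by \eqref{rate}. Lemma \ref{lem:laplace} gives
\begin{align*}
\|f\|_H=\|w\omega\|,\qquad\|f\|_Z^2\approx D_k(\omega),\qquad\|G\|_{Z^*}^2\approx D_k^*(F).
\end{align*}
Multiplication by functions in $W^{1,\infty}$ is bounded on $X$ and $Y$. Let $\chi_R=\chi(\cdot/R)$ be a standard cut-off. As $R\to\infty$, $\chi_R$ tends strongly to the identity on $Z$ and on $Z^*=X^*+U'H^1$, and $[\Delta_\rho,\chi_R]\to0$ as a map $H^1\to H^{-1}$. In particular $C_c^\infty$ is dense in $Z$. We also note that
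\begin{align}\label{sources}
D_k^*(\p_yF_1+F_2)&\lesssim\|w\mu^{-1/2}F_1\|^2+\|w\Lambda_k^{-1/2}F_2\|^2,\\
\label{Ydual}
|\langle ikU'g,f\rangle|&\le\sqrt\sigma\,\|g\|_1\|f\|_Y .
\end{align}

Next we consider the Rayleigh operator. For $c\in\mathbb C$ let $y_c$ solve $U(y_c)=\Re c$, and let $I_c=(y_c-1,y_c+1)$. If there is no such point, $I_c=\emptyset$. Set
\begin{align*}
d_c:=\frac{U'}{U-c},\qquad q_c:=\frac{U''}{U-c}=bd_c=d_c'+d_c^2 .
\end{align*}

\begin{lem}[The Rayleigh potential]\label{lem:rayleigh}
Let $k\ge1$ be real.
\begin{enumerate}
\item For $\Im c>0$ we have $|d_c|\lesssim1$ outside $I_c$, and $|\int_{I_c}d_c\Phi\,dy|\lesssim\|\Phi\|_{C^{1/4}(I_c)}$. Consequently
\begin{align}\label{formbound}
|\langle hd_cg_1,g_2\rangle|&\lesssim\|h\|_{C^{1/4}}\|g_1\|_{H^{3/4}}\|g_2\|_{H^{3/4}},\\
\label{garding}
\Re\langle\cR_{k,c}\phi,\phi\rangle&\ge\tfrac12\|\phi\|_1^2-C\|\phi\|^2 .
\end{align}
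\item For $r\in U(\R)$ define $q_r:=\pv\frac{U''}{U-r}+i\pi b(y_r)\delta_{y_r}$. If $r$ is real and not an endpoint of $U(\R)$, then $q_c\to q_r$ in $\mathcal L(H^1,H^{-1})$ as $c\to r$ with $\Im c>0$. The bound \eqref{garding} holds for all real $c$.
\item Let $r$ be real, and assume $\phi(y_r)=0$ if $r\in U(\R)$. Then $\langle\cR_{k,r}\phi,\phi\rangle\gtrsim\|\phi\|_1^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{geom}, $|d_c|\lesssim1$ outside $I_c$, and $|d_c|\lesssim|y-y_c|^{-1}$ in $I_c$. The integral $\int_{I_c}d_c=[\ln(U-c)]_{y_c-1}^{y_c+1}$ is bounded, since the numbers $|U(y_c\pm1)-c|$ are comparable. Subtracting $\Phi(y_c)$ and using $H^{3/4}\subset C^{1/4}$ gives (1).

Outside $I_r$, $q_c\to q_r$ uniformly. Inside we use the Plemelj formula, in which the convergence is uniform on bounded sets of $C^{1/4}$. This gives (2).

If $\phi$ vanishes near $y_r$, or if there is no $y_r$, then
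\[
\langle\cR_{k,r}\phi,\phi\rangle=\|\phi'-d_r\phi\|^2+k^2\|\phi\|^2 .
\]
Density and \eqref{garding} give (3).
\end{proof}

We fix an integer $k_0=k_0(M)\ge10\max\{1,M\}$ so large that the right-hand side of \eqref{garding} is at least $\frac14\|\phi\|_1^2$ for $k\ge k_0$. Thus \eqref{R} is a condition on $k\le k_0$ only.

\section{A Model Problem and Slowly Varying Viscosity}\label{sec:model}

We first drop the non-local operator $V$. The resulting model problem is stable for every $M$ and every Reynolds number.

\begin{prop}\label{prop:model}
Let $0<T\le\infty$, $f_0\in H$ and $G\in L^2(0,T;Z^*)$. The problem $\mu^{-1}\p_tf+\cA f=G$, $f(0)=f_0$, has a unique weak solution $f\in L^2(0,T;Z)$. It is continuous in $H$ and satisfies $\frac12\frac d{dt}\|f\|_H^2=\Re\langle\Delta_\rho f+G,f\rangle$ and
\begin{align}\label{modelest}
\|f\|_{L^\infty H}+\|f\|_{L^2Z}\lesssim\|f_0\|_H+\|G\|_{L^2Z^*}.
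\end{align}
For $\Im c>0$ and $G\in Z^*$, the equation $\cA_cf=G$ has a unique solution $f\in Z$. The operator $\cA_c^{-1}$ is holomorphic in $c$, and $\|\cA_c^{-1}\|_{Z^*\to Z}\lesssim1$.
\end{prop}

As in Kato's theory of smooth perturbations \cite{Kato}, the full problem then reduces to the bound
\begin{align}\label{BS}
\|V\|_{Z\to Z^*}+\sup_{\Im c>0}\|(I-\cA_c^{-1}V)^{-1}\|_{Z\to Z}\lesssim1 .
\end{align}

\begin{prop}\label{prop:slow}
If $k^{-1}\|b\|_{L^\infty}+k^{-2}\|b'\|_{L^\infty}\le\frac1{10}$ and $\theta\le\frac k{10}$, then \eqref{BS} holds.
\end{prop}

Both proofs use a singular integral operator. For $U=y$ it is a Fourier multiplier of arctangent type, as in \cite{Zil}. A time-independent operator of this kind was introduced for flows near Couette flow in \cite{BHIW}. We put $U(y)-U(y')$ in the denominator, so that the commutator with the transport term can be computed exactly, and we superpose localized copies at two scales.

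\begin{defi}[Multipliers]
For $N\ge1$ let
\begin{align*}
T_Nf(y):=\pv\int\frac{e^{-N|y-y'|}\,U'(y')}{i(U(y)-U(y'))}f(y')\,dy' .
\end{align*}
Let $\zeta\in C_c^\infty(-1,1)$ be real, with $\sum_{j\in\Z}\zeta_j^2=1$ for $\zeta_j=\zeta(\cdot-j)$. With $n_j=n(j)$ we define
\begin{align*}
Q:=\sum_{j\in\Z}\zeta_j(T_k+T_{n_j})\zeta_j .
\end{align*}
\end{defi}

\begin{lem}\label{lem:T}
The operator $T_N$ is self-adjoint on $H$ with norm at most $\pi$. For $L\ge1$,
\begin{align}\label{Tbound}
\|T_Nf\|_{1,L}\le\Bigl(\pi+\frac{2\|b\|_{L^\infty}}N+\frac{2(\|b'\|_{L^\infty}+\|b\|_{L^\infty}^2)}{NL}\Bigr)\|f\|_{1,L}.
\end{align}
The bound for $L=k$ also holds on $Y$. For compactly supported $f\in H^1$,
\begin{align}\label{Tcomm}
\Re\langle ik\mu^{-1}Uf,T_Nf\rangle=-Nk\sigma\|f/\mu\|_{-1,N}^2 .
\end{align}
\end{lem}

\begin{lem}[Coercivity]\label{lem:P}
There is $\eta=\eta(M,\theta)>0$ such that $P:=I-\eta Q$ is self-adjoint on $H$ with $\frac12\le P\le2$, is bounded on $Z$, and satisfies $\Re\langle\cA f,Pf\rangle\gtrsim\|f\|_Z^2$ for compactly supported $f\in H^1$.
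\end{lem}

We postpone the proofs of the lemmas to Section \ref{sec:lemmas}.

\begin{proof}[Proof of Proposition \ref{prop:model}]
If a solution is compactly supported in $y$, then $f\in L^2H^1$ and $\p_tf\in L^2H^{-1}$ on bounded time intervals. So $f$ is continuous in $H$, the energy identity holds, and
\begin{align*}
\frac d{dt}\langle f,Pf\rangle_H=2\Re\langle G-\cA f,Pf\rangle\le-c_0\|f\|_Z^2+C\|G\|_{Z^*}^2 .
\end{align*}
In general $\chi_Rf$ is a solution with force $\chi_RG-[\Delta_\rho,\chi_R]f$, which tends to $G$ in $L^2Z^*$. Applying the above to $\chi_Rf$ and to $\chi_Rf-\chi_{R'}f$ yields continuity, the identity, \eqref{modelest} and uniqueness.

The formal adjoint $\cA^*$ is the complex conjugate of $\cA$ with $\rho$ replaced by $1/\rho$, and our spaces do not depend on $\rho$. Hence, backwards in time,
\[
\|g(0)\|_H+\|g\|_{L^2Z}\lesssim\|(-\mu^{-1}\p_t+\cA^*)g\|_{L^2Z^*}
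\]
for $g\in C_c^\infty([0,T)\times\R)$. Existence follows from the Hahn-Banach theorem.

For $\cA_c$ the additional term contributes $k\Im c\,\langle f,Pf\rangle_H\ge0$, and the same two arguments apply. Holomorphy follows from the resolvent identity, since $\mu^{-1}:Z\to Z^*$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
Let $Z_0=H^1\cap Y$, with $\|f\|_{Z_0}^2=\|f\|_1^2+\|f\|_Y^2$. We have $\|b\phi\|_1\le\frac k{10}\|\phi\|_1$. By \eqref{Ydual} and Lemma \ref{lem:laplace},
\begin{align*}
|\langle ikU''\phi,g\rangle|\le\frac{0.1}{0.99}\|f\|_Y\|g\|_Y\le0.102\,\|f\|_Y\|g\|_Y .
\end{align*}
Lemma \ref{lem:laplace} also applies to the weight $\rho\mu$ with $s=0.2$, and $\mu\phi=\Delta_{\rho\mu}^{-1}f$. Since $|\mu''|=|b^2-b'|\mu\le0.1k^2\mu$, we get
\begin{align*}
|\langle2k^2\mu''\phi,g\rangle|\le\frac{0.2}{0.96}k^2\|f\|\|g\|\le0.209\,\|f\|_1\|g\|_1 .
\end{align*}
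In particular $V:Z_0\to Z_0^*$ is bounded.

By \eqref{Tbound}, $\frac16T_k$ has norm at most $\frac16(\pi+0.22)\le0.562$ on $H^1$ and on $Y$. Moreover $P_1:=I-\frac16T_k$ is positive on $H$. For $0\le s\le1$, $\Im c>0$ and compactly supported $f\in H^1$, \eqref{Tcomm} gives
\begin{align*}
\Re\langle(\cA_c-sV)f,P_1f\rangle&\ge\bigl(\tfrac16-1.562\cdot0.102\bigr)\|f\|_Y^2\\
&\quad+(0.99-1.1\cdot0.562-1.562\cdot0.209)\|f\|_1^2\\
&\ge0.007\,\|f\|_{Z_0}^2 .
\end{align*}
Thus $\|f\|_{Z_0}\lesssim\|(\cA_c-sV)f\|_{Z_0^*}$. Using the cut-offs $\chi_R$, this extends to all $f\in Z$ with $\cA_cf\in Z_0^*$.

Now let $f\in Z$ and $g=(I-s\cA_c^{-1}V)f$. Then $(\cA_c-sV)(f-g)=sVg$, so $\|f\|_{Z_0}\lesssim\|g\|_Z$. Hence $\|f\|_Z\lesssim\|g\|_Z+\|Vf\|_{Z^*}\lesssim\|g\|_Z$. The method of continuity in $s$ gives \eqref{BS}.
\end{proof}

\subsection{Proof of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:T}]
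In the variable $z=U(y)$ we have $H=L^2(dz/\sigma)$, and the kernel $\frac1{i(z-z')}$ defines a self-adjoint operator of norm at most $\pi$. Since
\[
e^{-N|y-y'|}=\int e^{i\xi(y-y')}\frac{N\,d\xi}{\pi(N^2+\xi^2)},
\]
$T_N$ is an average of unitary conjugates of this operator. This proves the first claim.

Next let $y_s=y'+s(y-y')$, and let $\mathbb E$ be the mean over $s\in[0,1]$ with density proportional to $U'(y_s)$. Then
\begin{align*}
K(y,y'):=\frac{U'(y')}{U(y)-U(y')}-\frac1{y-y'}=-\p_{y'}\ln\int_0^1U'(y_s)\,ds=-\mathbb E[(1-s)b(y_s)] .
\end{align*}
Differentiating along the diagonal,
\begin{align*}
(\p_y+\p_{y'})K=-\mathbb E[(1-s)b'(y_s)]-\operatorname{Cov}\bigl((1-s)b(y_s),b(y_s)\bigr).
\end{align*}
So $|K|\le\|b\|_{L^\infty}$ and $|(\p_y+\p_{y'})K|\le\|b'\|_{L^\infty}+\|b\|_{L^\infty}^2$. The kernel $e^{-N|y-y'|}/(i(y-y'))$ is the Fourier multiplier $-2\arctan(\xi/N)$. Schur's test, applied to the remainder and to its commutator with $\p_y$, gives \eqref{Tbound}. The bound on $Y$ follows from $\langle T_Nf/\mu,g\rangle=\langle f/\mu,T_Ng\rangle$.

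Finally, $ik[U,T_N]f=k\sigma\,e^{-N|\cdot|}*(f/\mu)=2Nk\sigma(N^2-\p_y^2)^{-1}(f/\mu)$. By self-adjointness, the left-hand side of \eqref{Tcomm} equals $-\frac12\langle ik[U,T_N]f,f\rangle_H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:P}]
The operator $Q$ is self-adjoint on $H$ with norm at most $2\pi$, and it preserves compactness of supports. We apply \eqref{Tbound} with $L=k$ and with $L=n_j$. As the supports of the $\zeta_j$ have bounded overlap and $n\approx n_j$ on them, $Q$ is bounded on $H^1$ and on $X$. By duality it is bounded on $Y$.

With $u_j=\zeta_jf/\mu$, identity \eqref{Tcomm} gives
\begin{align*}
-\Re\langle ik\mu^{-1}Uf,Qf\rangle=\sum_j\bigl(k^2\sigma\|u_j\|_{-1}^2+n_jk\sigma\|u_j\|_{-1,n_j}^2\bigr)=:\mathcal G .
\end{align*}
From $\langle f/\mu,g\rangle=\sum_j\langle u_j,\zeta_jg\rangle$ we get $\|f\|_Y^2\lesssim\mathcal G$. If $n_j>k$, then $\mu(j)^2n_j^3=k\sigma$. The inequality $1\le\frac{n_j^2}{n_j^2+\xi^2}+\frac{\xi^2}{n_j^2}$ then yields
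\begin{align*}
\|n\zeta_jf\|^2\approx\mu(j)^2n_j^2\|u_j\|^2\le n_jk\sigma\|u_j\|_{-1,n_j}^2+\mu(j)^2\|u_j'\|^2 .
\end{align*}
If $n_j=k$, we simply have $\|n\zeta_jf\|\lesssim k\|\zeta_jf\|$. Summing over $j$ gives $\|f\|_Z^2\lesssim\mathcal G+\|f\|_1^2$. Since
\[
\Re\langle\cA f,Pf\rangle\ge\eta\mathcal G+(1-\theta^2-C\eta)\|f\|_1^2,
\]
it suffices to choose $\eta$ small.
\end{proof}

\section{Non-local Interactions and the Critical Layer}\label{sec:nonlocal}

Proposition \ref{prop:slow} covers case (A), and all $k\ge k_0$ in case (B). For $k\le k_0$ we compare the viscous problem with the Rayleigh equation. Such a comparison is also the strategy of \cite{CWZ,Jia}. Since $b$ need not decay and $U'$ may degenerate, we cannot rely on compactness, and we prove convergence in operator norm instead. Let $\cR^\rho_{k,c}:=\rho\cR_{k,c}\rho^{-1}=-\Delta_\rho+q_c$.

\begin{prop}\label{prop:compare}
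Let $k\le k_0$ and $0<\eps\le\frac{1-\theta}2$, and suppose that $\min\{\mu^2/\sigma,|b|+|b'|\}\le\eps$ almost everywhere. Then $V=\cB\cS+V_0$, where $\cS:Z\to H^1$ and $\cB:H^1\to Z^*$ have norm $\lesssim1$, and $\|V_0\|_{Z\to Z^*}\lesssim\eps^{1/2}$. For all $\Im c>0$,
\begin{align}\label{compare}
\|I-\cS\cA_c^{-1}\cB+\Delta_\rho^{-1}\cR^\rho_{k,c}\|_{H^1\to H^1}\lesssim\eps^{1/6}.
\end{align}
\end{prop}

Its main ingredient is the first of the following two lemmas. The second shows that \eqref{R} carries over to all our weights.

\begin{lem}[Critical layer]\label{lem:layer}
Let $k\le k_0$, $\eps\le1$ and $\Im c>0$, and let $g\in H^1$ vanish outside $\Sigma:=\{\mu^2\le2\eps\sigma\}$. Then
\begin{align*}
\|\mu^{-1}\cA_c^{-1}(ikU'g)-d_cg\|_{-1}\lesssim\eps^{1/6}\|g\|_1 .
\end{align*}
\end{lem}

\begin{lem}[Change of weight]\label{lem:weight}
If \eqref{R} holds, then $\cR^\rho_{k,c}:H^1\to H^{-1}$ has an inverse of norm $\lesssim1$ for all integers $k\le k_0$ and all $\Im c>0$.
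\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $\chi$ be a smooth function of $\ln(\mu^2/(\eps\sigma))$ with values in $[0,1]$, equal to $1$ where $\mu^2\le\eps\sigma$ and to $0$ outside $\Sigma$. Then $|\chi'|\lesssim\eps$ and $\|(1-\chi)b\|_{W^{1,\infty}}\lesssim\eps$. We set
\begin{gather*}
\cS f:=\sqrt\sigma\,\Delta_\rho^{-1}(f/\mu),\qquad\cB g:=ik\sigma^{-1/2}U'\chi bg,\\
V_0f:=ikU'(1-\chi)b\phi+2k^2\mu''\phi .
\end{gather*}
By \eqref{Ydual}, $\cS$ and $\cB$ are bounded, and the first part of $V_0$ has norm $\lesssim\eps$.

For the second part let $\tilde\mu=\max\{\mu,\sqrt{\eps\sigma}\}$. Then $|\tilde\mu'|\le\eps\tilde\mu$, so Lemma \ref{lem:laplace} applies to the weight $\rho\tilde\mu$. We have $\tilde\mu f/\mu=(1-\chi)f+\chi\tilde\mu\,f/\mu$ and $\|\chi\tilde\mu\|_{W^{1,\infty}}\lesssim\sqrt\sigma$. Hence
\begin{align*}
\|\tilde\mu\phi\|\lesssim\|\tilde\mu f/\mu\|_{-1}\lesssim\|f\|_Z .
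\end{align*}
As $|\mu''|\lesssim\sqrt{\eps\sigma}+\eps\tilde\mu$, we obtain $\|\mu''\phi\|\lesssim\eps^{1/2}\|f\|_Z$.

Finally, Lemma \ref{lem:layer} shows that $\cS\cA_c^{-1}\cB=\Delta_\rho^{-1}\chi q_c+O(\eps^{1/6})$. By \eqref{formbound}, $(1-\chi)q_c$ has norm $\lesssim\eps$ from $H^1$ to $H^{-1}$. Since $I-\Delta_\rho^{-1}q_c=-\Delta_\rho^{-1}\cR^\rho_{k,c}$, this proves \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove \eqref{BS} in the remaining case, (B) with $k\le k_0$. Note that $\mu/U'=\mu^2/\sigma$. For small $\eps_0$, Lemma \ref{lem:weight} and \eqref{compare} show that $I-\cS\cA_c^{-1}\cB$ has a uniformly bounded inverse. So does $I-\cA_c^{-1}\cB\cS$, because
\begin{align*}
(I-\cA_c^{-1}\cB\cS)^{-1}=I+\cA_c^{-1}\cB(I-\cS\cA_c^{-1}\cB)^{-1}\cS .
\end{align*}
The term $V_0$ is a small perturbation, and \eqref{BS} follows.

Let $\mathcal M:L^2(\R_+;Z^*)\to L^2(\R_+;Z)$ be the solution operator of the model problem with zero initial data. Equation \eqref{eqf} is equivalent to $(I-\mathcal MV)f=f_1$, where $f_1$ solves the model problem with data $(f_0,G)$. Under the transform $f\mapsto\int_0^\infty e^{ikct}f(t)\,dt$, the operator $\mathcal M$ becomes multiplication by $\cA_c^{-1}$. By \eqref{BS} and the Paley-Wiener theorem, $I-\mathcal MV$ has a bounded causal inverse on $L^2(\R_+;Z)$. This gives existence, uniqueness and the bound in $L^2(0,T;Z)$ for every $T$. Applying \eqref{modelest} with force $Vf+G$ gives \eqref{main}.

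For $F=0$ the energy identity gives $\frac d{dt}\|w\omega\|^2\le C_1D_k(\omega)$. By \eqref{main}, the quadratic form
\begin{align*}
E(\omega_0):=\|w\omega_0\|^2+(C_1+1)\int_0^\infty D_k(\omega(t))\,dt
\end{align*}
is comparable to $\|w\omega_0\|^2$. It therefore equals $\|wA\omega_0\|^2$ for a positive operator $A$ on $L^2(w^2dy)$. By construction $\frac d{dt}E(\omega(t))\le-D_k(\omega(t))$.
\end{proof}

\subsection{Proof of Lemmas}

We use the Scorer-type function
\begin{align}\label{scorer}
\Theta(\xi):=\int_0^\infty e^{-i\xi s-s^3/3}\,ds,\qquad i\xi\Theta-\Theta''=1 .
\end{align}
Integration by parts shows that $|\Theta^{(j)}(\xi)|\lesssim(1+|\xi|)^{-1-j}$ for $\Im\xi\le0$ and $j\le2$.

\begin{proof}[Proof of Lemma \ref{lem:layer}]
Let $\delta=(\mu^2/(k\sigma))^{1/3}$. Then $1/\delta\le n$ and $\mu=\sqrt{k\sigma}\,\delta^{3/2}$, and $\delta\lesssim\eps^{1/3}$ on $\Sigma$. We distinguish two cases.

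If $y_c$ exists and $\dist(y_c,\Sigma)\le1$, then $\delta_c:=\delta(y_c)\lesssim\eps^{1/3}$, and we set
\begin{gather*}
a=U'(y_c),\qquad\lambda=a\delta_c,\qquad\ell=\min\{1,|y-y_c|\}+\delta_c,\\
\Gamma(z)=\frac i\lambda\Theta\Bigl(\frac{z-c}\lambda\Bigr).
\end{gather*}
Otherwise we set $a=0$, $\ell=1$ and $\Gamma(z)=1/(z-c)$. Since $k\lambda^3=\sigma a$ in the first case, in both cases
\begin{align}\label{Gamma}
ik(z-c)\Gamma=ik+\sigma a\Gamma_{zz}.
\end{align}
Let $a_*=\max\{a,U'\}$. By \eqref{geom}, on $\Sigma$ we have
\begin{align}\label{Gbounds}
|(\p_z^j\Gamma)(U)|\lesssim(a_*\ell)^{-1-j}\quad(j\le2),\qquad|a-U'|\lesssim a_*\ell,\qquad\delta\lesssim\ell\lesssim1 .
\end{align}

Let $\gamma=\Gamma\circ U$, so that $\gamma''=(U')^2\Gamma_{zz}+b\gamma'$. The function $\sigma\gamma g$ belongs to $Z$, because $\mu$ is bounded on $\Sigma$. Let $r:=\cA_c(\sigma\gamma g)-ikU'g$. We use \eqref{Gamma} and \eqref{form}, and integrate by parts in $\int g\gamma'\bar h'$. This gives
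\begin{align*}
\sigma^{-1}\langle r,h\rangle&=\int(g'-\beta g)\gamma\,\bar h'+\int(a-U')U'\Gamma_{zz}\,g\bar h\\
&\quad+\int\bigl[((\beta-b)g-g')\gamma'+(\beta g'+(k^2-\beta^2)g)\gamma\bigr]\bar h .
\end{align*}
By \eqref{Gbounds},
\begin{align*}
|\langle r,h\rangle|\lesssim\int_\Sigma\mu\,(|g|+|g'|)\Bigl(\frac{|h'|}\ell+\frac{|h|}{\ell^2}\Bigr)\lesssim\sqrt\sigma\,\eps^{1/6}\|g\|_1\|h\|_X .
\end{align*}
Now $\mu^{-1}\cA_c^{-1}(ikU'g)=U'\gamma g-\mu^{-1}\cA_c^{-1}r$. By Proposition \ref{prop:model}, the last term has $H^{-1}$ norm $\lesssim\eps^{1/6}\|g\|_1$. In the second case $U'\gamma=d_c$, and we are done.

In the first case it remains to bound $\langle(U'\gamma-d_c)g,h\rangle=\int_\R J\Phi\,dz$. Here $J(z)=\Gamma(z)-\frac1{z-c}$, and $\Phi$ is $g\bar h$ as a function of $z$, extended by zero outside $U(\R)$. By \eqref{Gamma},
\[
|J(z)|\lesssim\frac{\lambda^3}{|z-c|\,(|z-c|+\lambda)^3}\qquad\text{for }\Im z\le0 .
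\]
As $J$ is holomorphic there, $\int_\R J\,dz=0$. With $z_c=\Re c$, \eqref{geom} gives $|\Phi(z)-\Phi(z_c)|\lesssim(|z-z_c|/a)^{1/2}\|g\|_1\|h\|_1$ for all real $z$. Therefore
\[
\Bigl|\int_\R J\Phi\,dz\Bigr|\lesssim(\lambda/a)^{1/2}\|g\|_1\|h\|_1\lesssim\eps^{1/6}\|g\|_1\|h\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
Outside $I_c$ both $d_c$ and $d_c'=bd_c-d_c^2$ are bounded. Moreover $\Im d_c>0$ and $\int\Im d_c\,dy\le\pi$. Hence $I_c$ and the set $\{(\Im d_c)^2>\frac{1-\theta^2}2\}$ are contained in a union $B$ of boundedly many intervals of length $2$.

Let $p$ be real with $\|p\|_{W^{1,\infty}}\lesssim1$ and $p=\Re d_c$ outside $I_c$. There we have $\Re q_c=p'+p^2-(\Im d_c)^2$. By \eqref{form} and Lemma \ref{lem:rayleigh}(1),
\begin{align*}
\Re\langle\cR^\rho_{k,c}\phi,\phi\rangle\ge\|\phi'-p\phi\|^2+\frac{1-\theta^2}2\|\phi\|^2-C\|\phi\|_{H^1(B)}^2 .
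\end{align*}
So for every weight with $|\beta|\le\theta$,
\begin{align}\label{agmon}
\|\phi\|_1\lesssim\|\cR^\rho_{k,c}\phi\|_{-1}+\|\phi\|_{H^1(B)} .
\end{align}

Let $L\ge1$, and let $\tilde\rho$ be the weight obtained by setting $\beta$ to zero on the $L$-neighborhood of $B$. This set has measure $\lesssim L$. With a suitable normalization, $\tilde\rho/\rho$ and its reciprocal are thus bounded in $W^{1,\infty}$ by a constant $C(L)$. It therefore suffices to treat $\tilde\rho$.

For $\chi=\max\{0,1-\dist(\cdot,B)/L\}$ we have $\cR_{k,c}(\chi\phi)=\chi\cR^{\tilde\rho}_{k,c}\phi-\chi'\phi'-(\chi'\phi)'$. By \eqref{R},
\begin{align*}
\|\phi\|_{H^1(B)}\lesssim\|\cR^{\tilde\rho}_{k,c}\phi\|_{-1}+L^{-1}\|\phi\|_1 .
\end{align*}
We insert this into \eqref{agmon} for $\tilde\rho$ and choose $L$ large. This bounds $\cR^\rho_{k,c}$ from below. Its transpose $\cR^{1/\rho}_{k,c}$ satisfies the same bound, so it is invertible.
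\end{proof}

\section{Sharpness of the Assumptions and of the Rate}\label{sec:sharp}

We prove the four parts of Theorem \ref{thm:sharp} in turn. In the first three, $\sigma=\nu$ and $\rho=1$.

\subsection{Necessity of the spectral condition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
By assumption, $\min\{\nu m^2,|b|+|b'|\}\le\eps(\nu)$ with $\eps(\nu)\to0$ as $\nu\to0$. So \eqref{R} is sufficient by Theorem \ref{thm:main}.

Conversely, assume that \eqref{main} holds uniformly, and let $k\le k_0$ and $\Im c>0$. If $f\in Z$ and $(\cA_c-V)f=G\in Z^*$, then $e^{-ikct}f$ solves \eqref{eqf} with force $e^{-ikct}G$. Letting $T\to\infty$ in \eqref{main} gives $\|f\|_Z\lesssim\|G\|_{Z^*}$, where constants may now depend on the one in \eqref{main}.

For $\phi\in H^1$ we take $f=\cA_c^{-1}\cB\phi$, so that $G=\cB(\phi-\cS f)-V_0f$. For small $\nu$ we obtain $\|f\|_Z\lesssim\|\phi-\cS f\|_1$. By \eqref{compare},
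\begin{align*}
\|\phi\|_1\lesssim\|\phi-\cS f\|_1\lesssim\|\cR_{k,c}\phi\|_{-1}+\eps(\nu)^{1/6}\|\phi\|_1 .
\end{align*}
Letting $\nu\to0$ yields \eqref{R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
By Lemma \ref{lem:rayleigh}(2), \eqref{R} excludes Rayleigh modes. If \eqref{R} fails, there are $k\le k_0$, $\Im c_j>0$ and $\|\phi_j\|_1=1$ with $\cR_{k,c_j}\phi_j\to0$. Passing to a subsequence, $\phi_j\rightharpoonup\phi$ and $c_j\to c\in\mathbb C\cup\{\infty\}$.

We have $\langle q_{c_j}\phi_j,\phi_j\rangle\to-1$, while $\|(1-\chi_R)b\|_{C^{1/4}}\to0$ as $R\to\infty$ by interpolation. So \eqref{formbound} and the compact embedding $H^1_{\rm loc}\subset H^{3/4}_{\rm loc}$ show that $\phi\ne0$. Moreover $\cR_{k,c}\phi=0$, with $q_\infty=0$. Clearly $c\ne\infty$. If $c$ is real, Lemma \ref{lem:rayleigh}(3) shows that $c\in U(\R)$ and $\phi(y_c)\ne0$. Then
\[
0=\Im\langle\cR_{k,c}\phi,\phi\rangle=\pi b(y_c)|\phi(y_c)|^2
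\]
gives $U''(y_c)=0$. Thus $\phi$ is a Rayleigh mode.

Now let $m$ be bounded above and below, let $\phi$ be a Rayleigh mode, and put $\omega_0=\Delta_k\phi=q_c\phi\in L^2$. Suppose that \eqref{main} with $F=0$ holds along a sequence $\nu\to0$. A weak limit of the solutions solves $\p_t\omega+ikU\omega=ikU''\psi$ and has $v\in L^2(\R_+;L^2)$. But the right-hand side is a bounded operator on $L^2$, so the solution is unique and equals $e^{-ikct}\omega_0$. This is a contradiction.
\end{proof}

\subsection{An explicit criterion}

The substitution $\tau=\tanh(\alpha y)/\alpha$ used below is familiar from the theory of the Schwarzian derivative \cite{Nehari}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Let $\alpha<1$, and allow constants to depend on $\alpha$. We first show that for all real $k\in[1,k_0]$ and real $r$,
\begin{align}\label{boundary}
|\langle\cR_{k,r}\phi,\phi\rangle|\gtrsim\|\phi\|_1^2 .
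\end{align}
By Lemma \ref{lem:rayleigh}(3) we only need to consider $r\in U(\R)$. After a translation and an affine change of $U$, we may assume $y_r=r=0$ and $U'(0)=1$. Let $b_0=b(0)$.

Regard $h:=\sqrt m/\cosh(\alpha y)$ as a function of $\tau\in(-1/\alpha,1/\alpha)$. Then $U_\tau=h^{-2}$, $h(0)=1$, $h_\tau(0)=-b_0/2$, and
\begin{align*}
h_{\tau\tau}=\cosh^3(\alpha y)\bigl((\sqrt m)''-\alpha^2\sqrt m\bigr)\le0 .
\end{align*}
By concavity, $0<h\le1-b_0\tau/2$, which shows $|b_0|\le2\alpha$. Also $h(s\tau)\ge1-s+sh(\tau)$ for $s\in[0,1]$. Hence $U/\tau=\int_0^1h(s\tau)^{-2}ds\le1/h$, and so
\begin{align}\label{concave}
\frac{\tau U_\tau}U\ge\frac1h\ge1+\frac{b_0\tau}2 .
\end{align}

Let $d=U'/U$, $d_*=\tau'/\tau=2\alpha/\sinh(2\alpha y)$ and $p=d-1/\tau$, where primes denote $y$-derivatives. The function $p$ is bounded and Lipschitz, because $d-1/y=\p_y\ln\int_0^1U'(sy)\,ds$. We have $(1/\tau)'=\alpha^2-\tau^{-2}=-d_*/\tau$ and $d=d_*\,\tau U_\tau/U$. As $d_*/\tau>0$, \eqref{concave} gives, for $y\ne0$,
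\begin{align*}
\frac{U''}U=d'+d^2=p'+p^2-\alpha^2+\frac2\tau(d-d_*)\ge p'+p^2-\alpha^2+b_0d_* .
\end{align*}
Since $|\pv\int d_*|\phi|^2|\lesssim\|\phi\|_1^2$, it follows that
\begin{align*}
\Re\langle\cR_{k,0}\phi,\phi\rangle\ge\|\phi'-p\phi\|^2+(1-\alpha^2)\|\phi\|^2-C|b_0|\|\phi\|_1^2 .
\end{align*}
This proves \eqref{boundary} if $|b_0|$ is below a constant $c_0(M,\alpha)$.

If $|b_0|\ge c_0$, the imaginary part gives $|\phi(0)|^2\lesssim|\langle\cR_{k,0}\phi,\phi\rangle|$. Lemma \ref{lem:rayleigh}(3), applied to $\phi-\phi(0)e^{-|y|}$, gives
\[
\|\phi\|_1^2\lesssim|\langle\cR_{k,0}\phi,\phi\rangle|+|\phi(0)|\,\|\phi\|_1 .
\]
Again \eqref{boundary} follows.

We now pass to $\Im c>0$ by continuity in $k$. Suppose that for some real $k\in[1,k_0]$ the inverse $\cR_{k,c}^{-1}$ exists and is bounded on the upper half-plane. This is the case for $k=k_0$. The inverse is holomorphic. By \eqref{boundary} and Lemma \ref{lem:rayleigh}(2), its boundary values are bounded by a constant $C_0(M,\alpha)$, except possibly at two points. By the maximum principle for bounded holomorphic functions, $\|\cR_{k,c}^{-1}\|\le C_0$ on the whole half-plane. A Neumann series shows that our hypothesis persists when $k$ is lowered by an amount depending only on $C_0$ and $k_0$. Finitely many steps cover $[1,k_0]$, and \eqref{R} follows.

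For optimality, let $\chi_L$ be an even cut-off which equals $1$ on $[-L,L]$ and is non-increasing on $\R_+$. Let $h_L(y)=1+\int_0^y\chi_L(s)\sinh s\,ds$. Then $h_L''\le\chi_L\cosh y\le h_L$. For $U=\int_0^yh_L^{-2}$, the potential $U''/U$ is non-positive, compactly supported, and equal to $-2\sech^2y$ on $[-L,L]$. Testing with $\sech y$ shows that $-\p_y^2+U''/U$ has an eigenvalue $-k_L^2$ with $\liminf_{L\to\infty}k_L\ge1$. The profile $m(y)=h_L(y/k_L)^2$ then has a Rayleigh mode with $k=1$, and it satisfies \eqref{schwarz} with $\alpha=1/k_L$.
\end{proof}

\subsection{A viscous instability}

Our example is a thin layer. Its limiting dispersion relation is that of a viscous vorticity defect, which was derived by matched asymptotics in \cite{BCY,Bal}. We use the classical fact that for every $\xi\in\mathbb C$ the complex Airy operator $L_\xi=-\p_s^2+i(s-\xi)$ is an isomorphism from $H^2\cap\mathcal W$ onto $L^2(\R)$, where $\mathcal W=L^2((1+s^2)ds)$; see \cite[Chapter 14]{Helffer}.

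\begin{proof}[Proof of Theorem \ref{thm:sharp}(iv)]
Let $\gamma(s)=\pi^{-1/2}e^{-s^2}$. For $a,\epsilon>0$ define
\begin{align*}
U(y)=\epsilon U_\epsilon(y/\epsilon),\qquad U_\epsilon'(s)=1+\epsilon a\int_{-\infty}^s\gamma,\qquad U_\epsilon(0)=0,\qquad\mu=\frac{\epsilon^3}{U'} .
\end{align*}
Then $\sup\mu/\inf\mu=1+\epsilon a$ and $\mu/U'\le\epsilon^3$. We have $b>0$, and $b\to0$ at infinity. For $\Im c>0$, $\Im\langle\cR_{k,c}\phi,\phi\rangle=\int b\,\Im d_c\,|\phi|^2>0$. So there is no Rayleigh mode, and \eqref{R} holds by (ii).

We seek a solution with $k=1$ of the form $\omega=e^{-i\epsilon\xi t}\epsilon^{-1}(U_\epsilon'f)(y/\epsilon)$. Equation \eqref{lin} becomes
\begin{align*}
\bigl(-\p_s^2+\epsilon^2+i(U_\epsilon-\xi)U_\epsilon'\bigr)f=-\tfrac12\bigl(ia\gamma+2\epsilon(1/U_\epsilon')''\bigr)\,e^{-\epsilon|\cdot|}*(U_\epsilon'f).
\end{align*}
The operator on the left differs from $L_\xi$ by a potential of size $O(\epsilon(1+|s|))$. Since $|1-e^{-\epsilon|s-s'|}|\le(\epsilon|s-s'|)^{1/4}$, the right-hand side converges in $\mathcal L(\mathcal W,L^2)$ to $-\frac{ia}2\gamma\int f$. So the equation takes the form $f=K_\epsilon(\xi)f$, where $K_\epsilon$ is holomorphic and converges in $\mathcal L(\mathcal W)$, locally uniformly in $\xi$, to
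\[
K_0(\xi)f=-\frac{ia}2\,L_\xi^{-1}\gamma\int f .
\]
The operator $I-K_0(\xi)$ fails to be invertible exactly when $1+\frac a2\Phi(\xi)=0$, where $\Phi(\xi):=i\int L_\xi^{-1}\gamma$. By \eqref{scorer} and integration by parts, for $\Im\xi\ge0$ and large $|\xi|$,
\begin{align*}
\Phi(\xi)=i\int\Theta(s-\xi)\gamma(s)\,ds&=i\int_0^\infty e^{i\xi s-s^2/4-s^3/3}ds\\
&=-\frac1\xi-\frac1{2\xi^3}-\frac{2i}{\xi^4}+O(|\xi|^{-5}).
\end{align*}
For large real $R$ we have $\Im\Phi(R)<0<\Im\Phi(R+i)$, and $\Re\Phi<0$ on the segment between these points. Hence $\Phi(\xi_0)$ is real and negative for some $\xi_0$ with $\Im\xi_0>0$. We fix $a=-2/\Phi(\xi_0)$.

Take a closed disc around $\xi_0$ in the upper half-plane, with no zero of $1+\frac a2\Phi$ on its boundary. Suppose that $I-K_\epsilon$ were invertible on the disc for a sequence $\epsilon\to0$. The inverses would be uniformly bounded on the boundary, and hence at $\xi_0$. This contradicts the singularity of $I-K_0(\xi_0)$. Since $K_0$ has rank one, $I-K_\epsilon$ is Fredholm of index zero for small $\epsilon$. It therefore has a kernel at some point of the disc, which gives a growing solution.
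\end{proof}

\subsection{The local rate}

\begin{prop}\label{prop:rate}
Under the assumptions of Theorem \ref{thm:main}, for all $k\ge1$ and $y_0\in\R$ there is $\omega_0\ne0$, supported in $|y-y_0|\le1/n(y_0)$, such that the solution with $F=0$ satisfies
\begin{align*}
\|w(\omega(t)-e^{-ikU(y_0)t}\omega_0)\|^2\lesssim t\Lambda_k(y_0)\|w\omega_0\|^2 .
\end{align*}
In particular, no decay occurs at $y_0$ before a time of order $1/\Lambda_k(y_0)$.
\end{prop}

\begin{proof}
Let $\omega_0=\Delta_k\psi_0$ with $\psi_0=\zeta(n(y_0)(y-y_0))$, and let $f_0=\rho\mu\omega_0$. Since $k\le n$ and $kU'\le\mu n^3$, scaling gives $\|f_0\|_Z^2\lesssim\Lambda_k(y_0)\|f_0\|_H^2$. The function $e^{-ikU(y_0)t}f_0$ solves \eqref{eqf} with a force equal, up to a phase, to
\[
ik\mu^{-1}(U-U(y_0))f_0-\Delta_\rho f_0-Vf_0 .
\]
On the support of $f_0$ we have $k\mu^{-1}|U-U(y_0)|\lesssim n^2$. So the $Z^*$ norm of this force is $\lesssim\|f_0\|_Z$. We apply \eqref{main} to the difference of the two solutions.
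\end{proof}

\section{Stability in $H^N$ and Nonlinear Stability}\label{sec:HN}

As in \cite{LZ}, higher regularity is measured in the variable $z=U(y)$ and for the profile $W=e^{iktz}\omega$. Let $\p_z=(U')^{-1}\p_y$ and
\[
\omega^{(j)}:=(\p_z+ikt)^j\omega=e^{-iktz}\p_z^jW .
\]
For $w=\sqrt{U'}$ the following proposition states that $W$ is stable in $H^N(dz)$.

\begin{prop}\label{prop:HN}
In addition to the assumptions of Theorem \ref{thm:main}, let $U'\ge1$, $b\in W^{N+1,\infty}$ and $F=0$. Then
\begin{align*}
\sum_{j\le N}\Bigl(\sup_t\|w\omega^{(j)}\|^2+\int_0^\infty D_k(\omega^{(j)})\,dt\Bigr)\le C\sum_{j\le N}\|w\p_z^j\omega_0\|^2,
\end{align*}
where $C$ now also depends on $N$ and $\|b\|_{W^{N+1,\infty}}$.
\end{prop}

\begin{proof}
Let $N\ge1$, and write \eqref{lin} as $\p_t\omega+ikz\omega=\mathcal K\omega$. Let $\tau_h$ be the translation by $h$ in $z$, with $|h|\le1$. It moves points by at most $|h|$ in $y$, and its Jacobian is bounded above and below and Lipschitz. So it is bounded on all our spaces. The function $\omega_h=e^{ikth}\tau_h\omega$ solves
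\begin{align}\label{translate}
\p_t\omega_h+ikz\omega_h=\mathcal K\omega_h+(\mathcal K_h-\mathcal K)\omega_h,\qquad\omega_h(0)=\tau_h\omega_0,
\end{align}
with $\mathcal K_h=\tau_h\mathcal K\tau_{-h}$. This operator arises from $\mathcal K$ by translating the coefficients $\mu,U'',\mu''$ and replacing $\Delta_k$ by $\Delta_{k,h}=(J_h\p_y)^2-k^2$, where $J_h=\tau_hU'/U'$.

We have $\p_h\tau_h=\tau_h\p_z$ and $U'\ge1$. So the first $N$ derivatives in $h$ of $J_h$, $\tau_h\mu/\mu$ and $\tau_hU''/U'$ are bounded in $W^{1,\infty}$, and those of $\tau_h\mu''/\mu$ are bounded in $L^\infty$. For small $|h|$ it follows that $\Delta_{k,h}$ and its inverse are of class $C^{N-1,1}$ in $h$, as maps between the weighted $H^{\pm1}$ spaces. This holds uniformly in $k$, and for each of the weights $\rho$, $\rho\mu$, $\rho\tilde\mu$ whenever it was used to bound $V$. Repeating those bounds, $h\mapsto\mathcal K_h$ is of class $C^{N-1,1}$ with values in the bounded operators from the norm $D_k^{1/2}$ to the norm $(D_k^*)^{1/2}$.

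By \eqref{main}, equation \eqref{translate} is therefore solved by a Neumann series for small $|h|$. The map $h\mapsto\omega_h$ is of class $C^{N-1,1}$ in the norm on the left of \eqref{main}, with a bound in terms of $\sum_{j\le N}\|w\p_z^j\omega_0\|$. In the sense of distributions, $\p_h^j\omega_h|_{h=0}=\omega^{(j)}$. This gives the claim for $j<N$. For $j=N$ it follows by weak compactness of the difference quotients.
\end{proof}

The nonlinear argument uses the function spaces of \cite{MZ,LiZhao}. The new point is that all powers of $\mu$ combine into $\sigma$, by $\mu^{-1}=U'/\sigma$ and \eqref{rate}.

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
Since $w\approx1$, we may use $D_k$, \eqref{main} and \eqref{sources} with $w=1$. The modes $\omega_k$, $k\ne0$, solve \eqref{lin} with force $-\p_y(v_2\omega)_k-ik(v_1\omega)_k$. The $x$-average $\bar v$ of $v_1$ solves
\begin{align}\label{mean}
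\p_t\bar v-(\mu\bar v')'=-g',\qquad g=(v_1v_2)_{k=0},\qquad g'=-(v_2\omega)_{k=0}.
\end{align}
Together these equations are equivalent to \eqref{NS} with a periodic pressure. Testing \eqref{mean} with $\bar v$ and $-\bar v''$, and using $|\mu'|\le M\mu$, gives
\begin{align}\label{meanest}
\|\bar v\|_{L^\infty H^1}\lesssim\|\bar v(0)\|_{H^1}+\|\mu^{-1/2}g\|_{L^2L^2}+\|\mu^{-1/2}g'\|_{L^2L^2},
\end{align}
where this $H^1$ norm is the standard one. For given $g$, a solution obeying \eqref{meanest} is obtained by replacing $\mu$ with $\mu+\eta$ and letting $\eta\to0$. It is unique because $\mu$ is bounded.

Define $a_0=\|\bar v\|_{L^\infty H^1}$ and $a_k=\|\omega_k\|_{L^\infty L^2}+\|D_k(\omega_k)\|_{L^1}^{1/2}$ for $k\ne0$. With $L_k=\ln(e+|k|)$, let $\|v\|_{\mathcal X}=\|L_ka_k\|_{\ell^2}$. We use $\|h\|_{L^\infty}^2\le\|h\|\|h'\|$, $\p_yv_{2,l}=-ilv_{1,l}$ and \eqref{rate}. For $l\ne0$ they give
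\begin{gather*}
\|\sqrt{U'}v_{2,l}\|_{L^2L^\infty}\lesssim|l|^{-1/2}a_l,\qquad\|v_{1,l}\|_{L^\infty_y}\lesssim|l|^{-1/2}\|\omega_l\|,\\
\|\omega_l\|_{L^2L^2}\le\sigma^{-1/4}|l|^{-1/2}a_l .
\end{gather*}
Let $k=l+j$ and $\langle l\rangle=1+|l|$. Since $v_{2,0}=0$,
\begin{align*}
\|\mu^{-1/2}v_{2,l}\,\omega_j\|_{L^2L^2}\lesssim\sigma^{-1/2}\langle l\rangle^{-1/2}a_la_j .
\end{align*}
The same holds with $v_{1,j}$ in place of $\omega_j$. For $k\ne0$, \eqref{rate} gives
\begin{align*}
\|\Lambda_k^{-1/2}k\,v_{1,l}\,\omega_j\|_{L^2L^2}&\le\sigma^{-1/4}|j|^{1/2}\|v_{1,l}\|_{L^\infty L^\infty}\|\omega_j\|_{L^2L^2}\\
&\quad+\sigma^{-1/4}|l|^{1/2}\|v_{1,l}\|_{L^2L^\infty}\|\omega_j\|_{L^\infty L^2}\\
&\lesssim\sigma^{-1/2}\langle l\rangle^{-1/2}a_la_j,
\end{align*}
where the first term is absent if $j=0$ and the second if $l=0$.

If $|l|\le|j|$, then $L_k\le2L_j$. Otherwise $L_k\le2L_l$ and $\langle l\rangle^{-1/2}\le\langle j\rangle^{-1/2}$. Since $\sum_l\langle l\rangle^{-1}L_l^{-2}<\infty$, Young's inequality gives, for non-negative sequences $a$ and $\tilde a$,
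\begin{align*}
\Bigl\|L_k\sum_{l+j=k}\langle l\rangle^{-1/2}a_l\tilde a_j\Bigr\|_{\ell^2}\lesssim\|L_ka_k\|_{\ell^2}\|L_k\tilde a_k\|_{\ell^2}.
\end{align*}
By \eqref{main}, \eqref{sources} and \eqref{meanest}, the problem thus takes the form $v=v_{\rm lin}+B(v,v)$. Here $\|v_{\rm lin}\|_{\mathcal X}\lesssim E_0$, and $B$ is a symmetric bilinear map on $\mathcal X$ of norm $\lesssim\sigma^{-1/2}$. For small $\eps_1$, the contraction principle gives a solution with $\|v\|_{\mathcal X}\le CE_0$, which is unique in this ball.

For the decay, let $E(t)=\sum_{k\ne0}L_k^2\|\omega_k(t)\|^2$. We repeat the estimates for $k\ne0$ on $[t_0,\infty)$. Each product contains a factor with non-zero frequency, so the nonlinear terms can be absorbed. We obtain
\begin{align*}
\sup_{t\ge t_0}E(t)+\Lambda_*\int_{t_0}^\infty E\,dt\lesssim E(t_0)\qquad\text{for all }t_0\ge0 .
\end{align*}
Therefore $\Lambda_*(t-t_0)E(t)\lesssim\Lambda_*\int_{t_0}^tE\lesssim E(t_0)$. So $E$ is halved over every time interval of length $C/\Lambda_*$, which proves the exponential decay.
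\end{proof}

\end{document}
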